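\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\title{Chiral covers of hypermaps from intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Jones's theorem that each finite orientably regular hypermap of non-spherical type has infinitely many chiral covers of the same type. The covers are defined by an explicit formula involving intersection numbers of curves, and their chirality follows from a comparison of two indices. The construction is illustrated in genus $1$ and genus $2$.
\end{abstract}

\section{Introduction}

A conjecture made by Singerman in 1992 asserts that every non-spherical type is realised by an orientably regular chiral map. Conder, Huc\'\i kov\'a, Nedela and \v Sir\'a\v n~\cite{CHNS} proved it by constructing suitable permutation groups, while Jones~\cite{Jon} obtained it from a stronger result on coverings of hypermaps, Theorem~\ref{mainthm} below. For a reflexible hypermap, Jones splits the complex cohomology of the surface into holomorphic and antiholomorphic parts, and transfers this decomposition to finite fields, using Maschke's Theorem, a theorem on splitting fields and Dirichlet's theorem on primes; a chiral hypermap is treated separately, by means of Sylow subgroups. There are two later proofs of special cases. Reade and \v Sir\'a\v n~\cite{RS} deal with maps of hyperbolic type, relying on the existence of chiral maps with alternating or symmetric automorphism groups (see also~\cite{Rea}). Poto\v cnik~\cite{Pot} deduces the hyperbolic case from a much more general theorem on normalisers, which depends on the estimates of Liebeck and Shalev for numbers of homomorphisms to symmetric and alternating groups.

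This note proves the whole theorem by a single elementary argument. As in~\cite{Jon}, and following an idea which goes back to Macbeath~\cite{Macb}, the covers come from subgroups of the first homology group which are invariant under the rotations. Here, however, these subgroups are written down directly over $\mathbb Z$, so that no differentials, representation theory or primes are involved. Apart from the usual correspondence between hypermaps and subgroups, the proof needs only the first homology group of a closed surface with its intersection numbers (see~\cite[\S6.1]{FM}), and the fact that the index of a sublattice is given by a determinant.

\section{Chiral covers}

Let $(l,m,n)$ be a non-spherical type, meaning that $\frac1l+\frac1m+\frac1n\le 1$. The extended triangle group $\Delta^*$ of this type is generated by the reflections in the sides of a triangle with angles $\pi/l$, $\pi/m$, $\pi/n$ in the euclidean or hyperbolic plane $\mathcal U$, and the triangle group $\Delta$ is its orientation-preserving subgroup, of index $2$. Recall that the finite orientably regular hypermaps of type $(l,m,n)$ correspond to the torsion-free normal subgroups $N$ of finite index in $\Delta$, with coverings corresponding to inclusions (see~\cite{JW}, for instance). The hypermap lies on the surface ${\mathcal U}/N$, it has $|\Delta:N|$ darts, and it is chiral precisely when $N$ is not normal in $\Delta^*$.

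\begin{thm}[Jones~\cite{Jon}]\label{mainthm}
Each finite orientably regular hypermap $\mathcal H$ of non-spherical type has infinitely many finite covers which are orientably regular, chiral, and of the same type as $\mathcal H$.
\end{thm}

\noindent{\sl Proof.} Let $\mathcal H$ correspond to $N\le\Delta$. Intersecting $N$ with its conjugate by a reflection replaces $\mathcal H$ with a finite cover of the same type, so we may assume that $N$ is normal in $\Delta^*$.

The finite group $A=\Delta^*/N$ then acts on the closed orientable surface ${\mathcal S}={\mathcal U}/N$, which has genus $g\ge 1$ because $\pi_1{\mathcal S}\cong N$ is infinite. Let $G=\Delta/N$, and put $\varepsilon(a)=1$ for $a\in G$ and $\varepsilon(a)=-1$ for $a\in A\setminus G$. The action of $A$ on
\[M=H_1({\mathcal S},{\mathbb Z})=N/N'\cong{\mathbb Z}^{2g}\]
is that induced by conjugation in $\Delta^*$. The algebraic intersection number $\langle x,y\rangle\in{\mathbb Z}$ is a non-degenerate alternating bilinear form on $M$. Reversing the orientation changes the sign of each crossing, so $\langle ax,ay\rangle=\varepsilon(a)\langle x,y\rangle$ for all $a\in A$.

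Choose a finite $A$-invariant generating set $X$ for $M$, such as the union of the orbits of the elements of a basis, and define an endomorphism $J$ of $M$ by
\[Jx=\sum_{v\in X}\langle x,v\rangle\,v.\]
If $x\ne0$ then $\langle x,Jx\rangle=\sum_{v\in X}\langle x,v\rangle^2>0$, so $\det J\ne 0$. Since each $a\in A$ permutes $X$, we also have
\[Jax=\sum_{v\in X}\langle ax,av\rangle\,av=\varepsilon(a)\,aJx.\]
The subgroups
\[M_k=(I+kJ)M\qquad(k\in{\mathbb Z})\]
therefore satisfy $aM_k=(I+\varepsilon(a)kJ)aM=M_{\varepsilon(a)k}$. Thus $G$ preserves $M_k$, while the elements of $A\setminus G$ send it to $M_{-k}$.

As $\det J\ne0$, the polynomial $d(k)=\det(I+kJ)$ has degree $2g>0$. Hence for all sufficiently large $k$ the index $|M:M_k|=|d(k)|$ is finite and greater than $|M:2M|=4^g$. For such $k$ we have $M_k\ne M_{-k}$, since otherwise $M_k$ would contain
\[(I+kJ)x+(I-kJ)x=2x\]
for every $x\in M$, and so would have index at most $4^g$.

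The inverse image of $M_k$ in $N$ is thus a torsion-free subgroup of finite index which is normal in $\Delta$ but not in $\Delta^*$. It corresponds to a finite orientably regular chiral hypermap ${\mathcal H}_k$ of type $(l,m,n)$ covering $\mathcal H$. Since ${\mathcal H}_k$ has $|G|\,|d(k)|$ darts, and $|d(k)|\to\infty$ as $k\to\infty$, infinitely many of these covers are mutually non-isomorphic. \hfill$\square$

\begin{cor}[Jones~\cite{Jon}]\label{corollary}
Every non-spherical type is realised by infinitely many finite orientably regular chiral hypermaps.
\end{cor}

\noindent{\sl Proof.} Selberg's Lemma~\cite{Sel} states that a finitely generated linear group over a field of characteristic $0$ has a torsion-free normal subgroup of finite index. Since $\Delta$ embeds in $GL_3({\mathbb R})$, this provides a hypermap $\mathcal H$ to which Theorem~\ref{mainthm} applies. \hfill$\square$

\medskip

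\noindent{\bf Comments. 1.} Although the proof does not require it, one can replace `sufficiently large $k$' with `$k\ge2$'. The formula
\[(x,y):=\langle x,Jy\rangle=\sum_{v\in X}\langle x,v\rangle\langle y,v\rangle\]
defines an inner product on $M\otimes{\mathbb R}$, and $J$ is skew-adjoint with respect to it since $(Jx,x)=\langle Jx,Jx\rangle=0$. The eigenvalues of $J$ therefore have the form $\pm i\theta_1,\ldots,\pm i\theta_g$ with each $\theta_j>0$, and $\det J=\prod_j\theta_j^2$ is a positive integer. For $k\ge 2$ it follows that
\[d(k)=\prod_{j=1}^g(1+k^2\theta_j^2)>k^{2g}\det J\ge4^g,\]
and that $d(k)$ is strictly increasing. Thus ${\mathcal H}_2,{\mathcal H}_3,\ldots$ are all chiral and mutually non-isomorphic. The covering of $\mathcal S$ is unbranched, so ${\mathcal H}_k$ has genus $(g-1)d(k)+1$.

\medskip

\noindent{\bf 2.} The covering groups in~\cite{Jon} are elementary abelian. If $\mathcal H$ is reflexible, so that $N$ is unchanged at the start of the proof, then $J$ also yields covers of this kind, though it does not prescribe their rank. Let $p$ be an odd prime dividing $d(k)$. Then $M_k+pM$ and $M_{-k}+pM$ are proper $G$-invariant subgroups of $M$, interchanged by $A\setminus G$. They are distinct, because their sum contains $2M+pM=M$, so they give a chiral pair of elementary abelian covers of $\mathcal H$. Infinitely many primes $p$ arise: since $d(k)\equiv1$ mod~$(k)$, taking $k$ to be twice the product of those already found produces a new one.

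\medskip

\noindent{\bf 3.} The holomorphic and antiholomorphic differentials used in~\cite{Jon} form the two eigenspaces of the Hodge star operator on harmonic differentials. This operator commutes with $G$ and anticommutes with $A\setminus G$, and $J$ is an integral substitute for it. Comparing a symplectic form with an inner product, as in Comment~1, is the first step of a standard construction of compatible complex structures~\cite[\S2.5]{MS}. The second step, in which a square root is extracted to obtain an operator with square $-I$, is unnecessary here, and omitting it allows one to work with integers throughout.

\section{An example in genus $1$}

The term $\langle x,v\rangle v$ is unchanged when $v$ is replaced with $-v$. If $X=-X$ we may therefore sum over just one element of each pair $\pm v$, without affecting any of the preceding arguments. This is done in both examples.

Let $\mathcal H$ be the torus map of type $\{4,4\}$ with one face. Here $M$ can be identified with ${\mathbb Z}[i]$, with $\langle1,i\rangle=1$, and $A$ is generated by complex conjugation and multiplication by $i$. Taking $X=\{\pm1,\pm i\}$ gives $J1=i$ and $Ji=-1$, so $M_k$ is the ideal generated by $1+ki$, of index $k^2+1$. Thus ${\mathcal H}_k$ is the classical map $\{4,4\}_{1,k}$ of~\cite[\S8.3]{CM}. It is chiral for $k\ge2$ but reflexible for $k=1$, since $1-i=-i(1+i)$, so in this case the bound in Comment~1 is sharp.

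\section{An example in genus $2$}

Let $\mathcal H$ be the regular map of type $\{8,8\}$ considered in~\cite[\S3]{Jon}, whose single face is a regular octagon with each side glued to the opposite one. For $j\in{\mathbb Z}/8{\mathbb Z}$, let $v_j\in M$ be the class of the closed curve which runs through the centre in the direction $j\pi/4$, joining the midpoints of two opposite sides. These classes are permuted by $A$, and $v_{j+4}=-v_j$. Distinct unoriented curves in this family meet only at the centre, so $\langle v_h,v_j\rangle=1$ for $0\le h<j\le3$. The resulting intersection matrix has determinant $1$, so $v_0,\ldots,v_3$ form a basis for $M$, and we can take $X=\{\pm v_0,\ldots,\pm v_3\}$.

Identify $M$ with ${\mathbb Z}[\zeta]$, where $\zeta=\exp(2\pi i/8)$, by putting $v_j=\zeta^j$. A generating rotation acts as multiplication by $\zeta$. Since $J$ commutes with this, and $Jv_0=v_1+v_2+v_3$, we see that $J$ is multiplication by $\zeta+\zeta^2+\zeta^3$, with eigenvalues $\pm i(\sqrt2\pm1)$. Hence
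\[M_k=\bigl(1+k(\zeta+\zeta^2+\zeta^3)\bigr){\mathbb Z}[\zeta]
\quad{\rm and}\quad d(k)=k^4+6k^2+1.\]
For each $k\ge2$ this gives an orientably regular chiral map of type $\{8,8\}$ and genus $k^4+6k^2+2$. The first, of genus $42$, is one of the $p$-sheeted covers described in~\cite[\S3]{Jon}, with $p=41$.

\begin{thebibliography}{99}

\bibitem{CHNS} M.~Conder, V.~Huc\'\i kov\'a, R.~Nedela and J.~\v Sir\'a\v n, Chiral maps of any given hyperbolic type, {\sl Bull. London Math. Soc.} 48 (2016), 38--52.

\bibitem{CM} H.~S.~M.~Coxeter and W.~O.~J.~Moser, {\sl Generators and Relations for Discrete Groups}, 4th ed., Springer, 1980.

\bibitem{FM} B.~Farb and D.~Margalit, {\sl A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{Jon} G.~A.~Jones, Chiral covers of hypermaps, {\sl Ars Math. Contemp.} 8 (2015), 425--431. Section numbers refer to arXiv:1311.4355.

\bibitem{JW} G.~A.~Jones and J.~Wolfart, {\sl Dessins d'Enfants on Riemann Surfaces}, Springer, 2016.

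\bibitem{Macb} A.~M.~Macbeath, On a theorem of Hurwitz, {\sl Proc. Glasgow Math. Assoc.} 5 (1961), 90--96.

\bibitem{MS} D.~McDuff and D.~Salamon, {\sl Introduction to Symplectic Topology}, 2nd ed., Oxford University Press, 1998.

\bibitem{Pot} P.~Poto\v cnik, Riemann surfaces, hypermaps and graphs of prescribed symmetry type, arXiv:2612.17682 (2026).

\bibitem{Rea} O.~Reade, Chiral maps of given hyperbolic type on $A_k$, arXiv:2402.17055 (2024).

\bibitem{RS} O.~Reade and J.~\v Sir\'a\v n, Chiral covers of regular maps of given type, as cited in~\cite{Pot, Rea}.

\bibitem{Sel} A.~Selberg, On discontinuous groups in higher-dimensional symmetric spaces, in {\sl Contributions to Function Theory}, Tata Institute of Fundamental Research, Bombay, 1960, 147--164.

\end{thebibliography}

\end{document}
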